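\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\sH}{{\mathscr H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tensor}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\red}{\hfill$\diamond$}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{m-thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{rmk}[lem]{\sc Remark}
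\newtheorem*{s-rmk}{\sc Remark}

\title{Positivity of Berndtsson's Hilbert Field\\ from a Divergence Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 32L05}

\begin{document}

\begin{abstract}
Varolin has stated that, in a proper K\"ahler family, $k$-positivity of a Hermitian holomorphic vector bundle $E$ passes to the field of spaces of $E$-valued canonical forms on the fibers. We show that this is false as stated, and that the sharp hypothesis is $(n+k)$-positivity, where $n$ is the fiber dimension. The corrected theorem contains the positivity theorem of Berndtsson and its higher-rank version. We prove it with one divergence identity and one Poisson equation. The same identity gives local triviality, so no $L^2$ estimate or extension theorem is needed.
\end{abstract}

\maketitle

Throughout, a \emph{proper family} $(E,h)\to X\stackrel{p}{\to}B$ consists of a proper surjective holomorphic submersion $p$ and a holomorphic vector bundle $E\to X$ with a smooth Hermitian metric $h$. We call it \emph{K\"ahler} if $X$ carries a closed real $(1,1)$-form $\omega$ that is positive on each fiber $X_t=p^{-1}(t)$. The positive integers $n$, $m$ and $r$ are the dimension of the fibers, the dimension of $B$ and the rank of $E$.

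\section{Introduction}

A proper family determines a field of Hilbert spaces $\sH\to B$ by
\[
\sH_t:=H^0(X_t,K_{X_t}\tensor E|_{X_t}),\qquad (f_1,f_2):=\int_{X_t}\ii^{n^2}\la f_1\wedge\bar f_2,h\ra .
\]
The curvature of $h$ is a Hermitian form $\Theta$ on $T^{1,0}_X\tensor E$. Following Demailly \cite{dem}, one calls $h$ \emph{$k$-non-negative} (resp.\ \emph{$k$-positive}) if $\Theta\ge0$ (resp.\ $\Theta>0$) on the non-zero tensors of rank at most $k$. The case $k=1$ is Griffiths' condition, and any $k\ge\min(n+m,r)$ gives Nakano's.

For K\"ahler families, Berndtsson \cite[Theorem 1.2]{bo} proved that if $E$ is a non-negative line bundle then $\sH$ is a Nakano non-negative vector bundle. Mourougane--Takayama \cite{mt} and Liu--Yang \cite{ly} treated Nakano non-negative $E$ of any rank. Varolin \cite{v} defined the curvature of $\sH$ without assuming local triviality. His main result, \cite[Theorem 1]{v}, is the following assertion.

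\begin{quote}
(V)\quad \emph{In a proper K\"ahler family, if $h$ is $k$-non-negative (resp.\ $k$-positive) then so is $\sH$.}
\end{quote}

Assertion (V) cannot be proved in this generality, because it is false (Theorem \ref{sharp}). The purpose of this article is to give a simple proof of the following correct version.

\begin{m-thm}\label{main}
Let $(E,h)\to X\stackrel{p}{\to}B$ be a proper K\"ahler family, let $k\ge1$, and put
\[
q:=\min(n+k,\;n+m,\;r).
\]
If $h$ is $q$-non-negative (resp.\ $q$-positive) then $\sH\to B$ is a holomorphic vector bundle whose $L^2$ metric is $k$-non-negative (resp.\ $k$-positive).
\end{m-thm}

\begin{cor}\label{nakano}
Assertion {\rm (V)} holds whenever $k\ge\min(n+m,r)$. In particular, if $h$ is Nakano non-negative (resp.\ positive), for instance if $(E,h)$ is a non-negative (resp.\ positive) line bundle, then $\sH$ is a Nakano non-negative (resp.\ positive) vector bundle.
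\end{cor}

The positivity comes from a curvature formula that needs neither local triviality nor a K\"ahler form. We state it in coordinates $(z^\alpha,t^j)$ with $p(z,t)=t$, using terms that are made precise in Sections \ref{fields} and \ref{curvature}.
\begin{enumerate}
\item[i.] A section of $K_{X/B}\tensor E$ is \emph{admissible} if it is holomorphic on $X_0$ and remains fiberwise holomorphic to first order in $t$. Varolin's curvature $\Theta^{\sH}$ at $0$ is defined on such sections. The orthogonal projection onto $\sH_0$ is $P$, and $P^\perp={\rm Id}-P$.
\item[ii.] A \emph{lift} of an $m$-tuple $u=(u_1,\dots,u_m)$ of sections is a $(1,0)$-vector field $V$ on $X$, with coefficients in $K_{X/B}\tensor E$, whose $\di/\di t^j$-component is $u_j$. Its \emph{divergence} $\dv V$ is a section of $K_{X/B}\tensor E$.
\end{enumerate}

\begin{m-thm}\label{formula}
In any proper family, if $u_1,\dots,u_m$ are admissible and $V$ is any lift of $u$, then at $t=0$
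\begin{equation}\label{curv-formula}
\Theta^{\sH}(u,u)=\int_{X_0}\Theta(V,V)+\int_{X_0}\la\dbar_\beta V^\alpha,\dbar_\alpha V^\beta\ra-\|P^\perp\dv V\|^2 .
\end{equation}
\end{m-thm}

In a K\"ahler family, choose the vertical part of $V$ to be a gradient. Then the matrix $\dbar_\beta V^\alpha$ is symmetric, so the second term is a sum of squares. Solving a Poisson equation for the potential removes the third term. This is the whole proof of positivity.

The argument also shows where $n+k$ comes from: passing from $u$ to $V$ adds $n$ components, and can raise the rank by $n$. This increase is overlooked in the last step of \cite[Section 9]{v}, where the term containing $\Theta$ is asserted to inherit $k$-positivity from $h$. The loss is unavoidable.

\begin{m-thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item[{\rm a.}] There is a Griffiths positive bundle $E$ on $\bbP_1\times\bbP_1$ for which, with $p$ the second projection, $\sH\cong\cO_{\bbP_1}(-1)$.
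\item[{\rm b.}] Let $n,m,r,k$ be given, and let $1\le q'<\min(n+k,n+m,r)$. There is a proper K\"ahler family with these $n,m,r$ such that $h$ is $q'$-positive and $\sH$ is a holomorphic vector bundle that is not $k$-non-negative.
\end{enumerate}
\end{m-thm}

Taking $q'=k$, we see that (V) fails for every $(n,m,r,k)$ not covered by Corollary \ref{nakano}. The bundle in part a is Nakano positive on the fibers, since they are curves, so \cite[Corollary 1.2]{v} fails as well.

\subsection*{Earlier work}
We claim no novelty for the statement of Theorem \ref{main}: it can be deduced from \cite{mt} by restricting the family to submanifolds of $B$ of dimension at most $k$. Our contribution is its proof, together with Theorem \ref{sharp}.

The proofs in \cite{bo,mt,ly,v} represent sections by twisted $(n,0)$-forms and rely on the K\"ahler identities, primitive forms and the Hodge--Riemann relations. The shortest alternative we know, due to Deng--Ning--Wang--Zhou \cite{dnwz}, applies the H\"ormander--Demailly estimate on the total space and then a converse to that estimate on the base. All of these take local triviality from elsewhere, either from the Ohsawa--Takegoshi theorem or, in \cite{mt}, from Takegoshi's harmonic theory, or else assume it. The proof below uses none of these tools. Besides the product rule and Stokes' theorem, it needs only three classical facts, labeled (F1)--(F3), which hold in every proper family regardless of curvature. Positivity uses only (F1).

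Several ideas are borrowed. Our special lift is Berndtsson's good representative \cite[Lemmas 4.3 and 4.4]{bo}, \cite[Lemma 2.1]{bo2}, seen as a vector field. For this lift \eqref{curv-formula} is the formula of Berndtsson \cite{bo2} and Liu--Yang \cite[Theorem 1.6]{ly}, while for a horizontal lift it is \cite[Theorem 2]{v}. The $\omega$-horizontal lift goes back to Siu and Schumacher; see \cite{cgp} for references and for its use in this problem. Lemma \ref{identity} is a Hermitian form of Yano's integral formula \cite{yano} and a close relative of Siu's $\di\dbar$-Bochner--Kodaira formula \cite{siu}. Allowing an arbitrary lift in \eqref{curv-formula} parallels the variational formula of Ball--Barthe--Naor \cite{bbn} in real variables. We have not seen the argument of Section \ref{triviality} elsewhere.

\subsection*{Outline of the article}
\begin{enumerate}
\item[\S2.] We prove the divergence identity and the symmetry property of gradients.
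\item[\S3.] We recall the definition of $\Theta^{\sH}$, prove Theorem \ref{formula}, and deduce positivity.
\item[\S4.] We prove local triviality, which completes the proof of Theorem \ref{main}.
\item[\S5.] We prove Theorem \ref{sharp}, independently of the preceding results.
\end{enumerate}

\section{Twisted Vector Fields}\label{fields}

\subsection{Notation}
Theorems \ref{main} and \ref{formula} are local in the base, so we take $B$ to be a ball about $0$ in $\bbC^m$. On $X$ we use holomorphic charts $x=(z,t)$ with $p(z,t)=t$. The indices $\alpha,\beta,\gamma$ refer to $z$, the indices $j,l$ to $t$, and $a,b$ to all of $x$. Repeated indices are summed.

The form $dt=dt^1\wedge\dots\wedge dt^m$ identifies $K_{X/B}\tensor E$ with $F:=K_X\tensor E$. In a chart we identify a section of $F$ with its $E$-valued coefficient relative to $dz\wedge dt$. On these coefficients we use the metric $\la\,,\ra=h$, the components $D_a,\dbar_a$ of the Chern connection of $E$, and the curvature $\Theta_{a\bar b}=[D_a,\dbar_b]$.

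If $u,v$ are sections of $F$ then $\la u,v\ra$ is a \emph{density}, i.e., the coefficient of a form of top degree on $X$. For a density $\rho$ we write $\int_{X_t}\rho$ for the integral of $\rho\,\ii^{n^2}dz\wedge d\bar z$ over $X_t$. Thus $(u,v)=\int_{X_t}\la u,v\ra$ is a function of $t$.

A \emph{twisted vector field} is a smooth section $V=V^a\di_a$ of $T^{1,0}_X\tensor F$. It is a \emph{lift} of $(u_1,\dots,u_m)$ if $V^j=u_j$, and it is \emph{vertical} if all $V^j=0$. We put
\[
\dv V:=D_aV^a,\qquad \Theta(V,W):=\la\Theta_{a\bar b}V^a,W^b\ra .
\]
Contraction turns $V$ into an $E$-valued $(n+m-1,0)$-form, and $\dv V$ is the $(1,0)$-covariant exterior derivative of that form. So $\dv V$ is a global section of $F$.

\subsection{The divergence identity}
If $Y^a\di_a$ is a vector field with density coefficients, then $\di_aY^a$ is likewise a global density, and
\begin{equation}\label{stokes}
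\int_{X_t}\di_aY^a=\di_j\int_{X_t}Y^j .
\end{equation}
Indeed, by a partition of unity we may assume $Y$ is supported in a chart, and then the terms $\di_\alpha Y^\alpha$ integrate to zero. Taking $Y^a=\la V^a,v\ra$ for a section $v$ of $F$ gives
\begin{equation}\label{product}
\di_j(V^j,v)=(\dv V,v)+\int_{X_t}\la V^a,\dbar_av\ra .
\end{equation}

\begin{lem}\label{identity}
For any twisted vector fields $V$ and $W$,
\begin{equation}\label{key}
\int_{X_t}\Big(\Theta(V,W)+\la\dbar_bV^a,\dbar_aW^b\ra\Big)-(\dv V,\dv W)
=\di_j\int_{X_t}\la\dbar_bV^j,W^b\ra-\dbar_l(\dv V,W^l).
\end{equation}
\end{lem}

\begin{proof}
The bundle $T^{1,0}_X\tensor F$ is holomorphic, so $Y^a=\la\dbar_bV^a,W^b\ra$ is globally defined. By the product rule and $D_a\dbar_b=\dbar_bD_a+\Theta_{a\bar b}$,
\begin{align*}
\di_a\la\dbar_bV^a,W^b\ra&=\la\dbar_b\dv V,W^b\ra+\Theta(V,W)+\la\dbar_bV^a,\dbar_aW^b\ra,\\
\dbar_b\la\dv V,W^b\ra&=\la\dbar_b\dv V,W^b\ra+\la\dv V,\dv W\ra .
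\end{align*}
Subtract, and apply \eqref{stokes} and its complex conjugate.
\end{proof}

\subsection{Gradients}\label{gradients}
Suppose now that the family is K\"ahler, with $\omega=\ii\,g_{a\bar b}\,dx^a\wedge d\bar x^b$. The matrix $(g_{\alpha\bar\beta})$ is invertible. Hence $\di/\di t^j$ has a unique lift $\xi_j$ to a $(1,0)$-vector field with $g_{a\bar\beta}\xi_j^a=0$. For the same reason, each smooth section $w$ of $F$ determines a vertical twisted field $\grad w$ by
\[
g_{\alpha\bar\beta}(\grad w)^\alpha=\dbar_\beta w .
\]
Put $\Box w:=-\dv\grad w$. By \eqref{product},
\begin{equation}\label{green}
(\Box w,v)=\int_{X_t}\la(\grad w)^\alpha,\dbar_\alpha v\ra=(\grad w,\grad v).
\end{equation}
So on each fiber $\Box$ is the Laplacian $\Box_t=\dbar^*\dbar$ on sections of $K_{X_t}\tensor E$. It is elliptic and self-adjoint, with kernel $\sH_t$. We therefore have the Fredholm alternative:
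\begin{enumerate}
\item[(F1)] Every smooth section over $X_t$ that is orthogonal to $\sH_t$ equals $\Box_tw$ for some smooth $w$.
\end{enumerate}

The next lemma is the only place where $d\omega=0$ is used.

\begin{lem}\label{symmetry}
Let $V=u_j\xi_j+\grad w$, where the $u_j$ are holomorphic on $X_t$. Then on $X_t$
\[
\la\dbar_\beta V^\alpha,\dbar_\alpha V^\beta\ra=|\dbar V|^2,
\]
where the right side is the squared norm, for $\omega|_{X_t}$ and $h$, of the tensor $(\dbar_\beta V^\alpha)$.
\end{lem}

\begin{proof}
We have $g_{a\bar\beta}V^a=\dbar_\beta w$. Apply $\dbar_\gamma$. On $X_t$, where $\dbar_\gamma V^j=0$, the result is
\[
g_{\alpha\bar\beta}\,\dbar_\gamma V^\alpha=\dbar_\gamma\dbar_\beta w-(\dbar_\gamma g_{a\bar\beta})V^a .
\]
Since $d\omega=0$, the right side is symmetric in $\beta$ and $\gamma$. At a given point choose $z$ so that $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$. Then $\dbar_\alpha V^\beta=\dbar_\beta V^\alpha$ there, and the lemma follows.
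\end{proof}

\section{The Curvature of $\sH$}\label{curvature}

\subsection{The definition}\label{definition}
We recall the definition of \cite[Section 4]{v} in our notation. Let the family be arbitrary, and let $\xi_j$ be any smooth $(1,0)$-lifts of the fields $\di/\di t^j$. For a smooth section $v$ of $F$ put
\[
\nabla_jv:=\dv(v\,\xi_j),\qquad \nabla_{\bar j}v:=\overline{\xi_j^a}\,\dbar_av .
\]
The first of these is the twisted Lie derivative $L^{1,0}_{\xi_j}v$. By \eqref{product},
\begin{equation}\label{metric}
\di_j(v,v')=(\nabla_jv,v')+(v,\nabla_{\bar j}v'),
\end{equation}
so $\nabla$ is the Chern connection of the ambient $L^2$ field of \cite{v}.

\begin{defn}\label{curv-defn}
A smooth section $v$ of $F$ is \emph{admissible} (at $0$) if $\dbar_\beta v=0$ and $D_j\dbar_\beta v=0$ on $X_0$ for all $\beta,j$. For an $m$-tuple $u$ of admissible sections, the curvature of $\sH$ at $0$ on the tensor $\di_j\tensor u_j$ is
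\[
\Theta^{\sH}(u,u):=([\nabla_j,\nabla_{\bar l}]u_j,u_l)-\|P^\perp\nabla_ju_j\|^2 .
\]
\end{defn}

The admissible sections form the space called $\Sigma_0$ in \cite{v}. If $\sH$ is a holomorphic vector bundle, Definition \ref{curv-defn} gives its Chern curvature. Indeed, we may then take the $u_j$ holomorphic on $X$, so that $\nabla_{\bar l}u_j=0$. By \eqref{metric} the Chern connection is $P\nabla$, and
\begin{equation}\label{chern}
\Theta^{\sH}(u,u)=\|P\nabla_ju_j\|^2-\di_j\dbar_l(u_j,u_l),
\end{equation}
which is the usual expression for the curvature.

\begin{rmk}
It is stated in \cite[Section 4]{v} that every element of $\sH_0$ has an admissible extension. This can fail. For the family of line bundles $\dbar+t\,d\bar z$ on an elliptic curve, such an extension $v$ of the constant $1$ would satisfy $\di_{\bar z}(\di_tv)=-1$ on the central fiber, which is impossible. Under the hypothesis of Theorem \ref{main} the problem does not arise, by Proposition \ref{loc-triv}.
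\red
\end{rmk}

\subsection{The proof of Theorem \ref{formula}}
Write $V=u_j\xi_j+Z$ with $Z$ vertical, so that $\dv V=\nabla_ju_j+\dv Z$. By \eqref{product}, $\dv Z$ is orthogonal to $\sH_0$ on $X_0$. Hence
\begin{equation}\label{proj}
P\dv V=P\nabla_ju_j .
\end{equation}
We apply \eqref{key} with $W=V$ at $t=0$.

\emph{The right side.} Put $\psi_j(t):=\int_{X_t}\la\dbar_\beta u_j,Z^\beta\ra$. Admissibility gives $\di_j\psi_j(0)=0$, and \eqref{product} gives $(\dv Z,u_l)=-\overline{\psi_l}$. So the right side of \eqref{key} is
\[
\di_j\big[(\nabla_{\bar l}u_j,u_l)+\psi_j\big]-\dbar_l\big[(\nabla_ju_j,u_l)-\overline{\psi_l}\big]
=([\nabla_j,\nabla_{\bar l}]u_j,u_l)+(\nabla_{\bar l}u_j,\nabla_{\bar j}u_l)-\|\nabla_ju_j\|^2,
\]
where we used \eqref{metric}.

\emph{The left side.} On $X_0$ we have $\dbar_\beta V^j=0$. So in $\la\dbar_bV^a,\dbar_aV^b\ra$ the terms with one base index and one fiber index vanish, and $\dbar_lV^j=\nabla_{\bar l}u_j$. The left side of \eqref{key} is therefore
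\[
\int_{X_0}\Big(\Theta(V,V)+\la\dbar_\beta V^\alpha,\dbar_\alpha V^\beta\ra\Big)+(\nabla_{\bar l}u_j,\nabla_{\bar j}u_l)-\|\dv V\|^2 .
\]

Equate the two sides, cancel the common term, and add $\|P\nabla_ju_j\|^2=\|P\dv V\|^2$, which is an equality by \eqref{proj}. The result is \eqref{curv-formula}.\qed

\begin{s-rmk}
The right side of \eqref{curv-formula} does not involve the $\xi_j$, so $\Theta^{\sH}$ is independent of their choice. It also depends only on the restrictions $u_j|_{X_0}$. For if the $v_j$ are admissible and vanish on $X_0$, then adding $v_j\xi_j$ to $V$ leaves $V|_{X_0}$ unchanged and alters $\dv V$ there by $D_jv_j\in\sH_0$.
\red
\end{s-rmk}

\subsection{Positivity}

\begin{prop}\label{positivity}
Under the hypotheses of Theorem {\rm\ref{main}}, $\Theta^{\sH}(u,u)\ge0$ (resp.\ $>0$) for all admissible $u_1,\dots,u_m$ such that $\di_j\tensor u_j|_{X_0}$ is non-zero of rank at most $k$.
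\end{prop}

\begin{proof}
After a linear change of the coordinates $t$ we may assume $u_j|_{X_0}=0$ for $j>k$. Let $\xi_j$ be the lifts of Paragraph \ref{gradients}. By (F1) we can solve
\[
\Box_0w=P^\perp\dv(u_j\xi_j)\quad\text{on }X_0 .
\]
Extend $w$ smoothly to $X$ and set $V:=u_j\xi_j+\grad w$. Then $\dv V=\dv(u_j\xi_j)-\Box w$, so $P^\perp\dv V=0$. Theorem \ref{formula} and Lemma \ref{symmetry} give
\[
\Theta^{\sH}(u,u)=\int_{X_0}\Theta(V,V)+\int_{X_0}|\dbar V|^2 .
\]
At each point of $X_0$, at most $n+\min(k,m)$ of the components $V^a$ are non-zero, and they lie in a space of dimension $r$. So $V$ has rank at most $q$, and $\Theta(V,V)\ge0$. If $h$ is $q$-positive then $\Theta(V,V)>0$ on the non-empty open subset of $X_0$ where some $u_j\ne0$.
\end{proof}

\section{Local Triviality}\label{triviality}

We show that the small eigenvalues of $\Box_t$ cannot leave $0$. Two further classical facts are needed.
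\begin{enumerate}
\item[(F2)] (Kodaira--Spencer; see \cite[Section 7.1]{kod}.) Let $d=\dim\sH_0$, and let $\varepsilon>0$ be less than every positive eigenvalue of $\Box_0$. Let $A_t$ be the sum of the eigenspaces of $\Box_t$ with eigenvalues less than $\varepsilon$. After shrinking $B$, there are smooth sections $w_1,\dots,w_d$ of $F$ that restrict to an orthonormal basis of $A_t$ for each $t$.
\item[(F3)] (Grauert; see \cite[Theorem I.8.5]{bhpv}.) If $\dim\sH_t$ is constant then $p_*(K_{X/B}\tensor E)$ is locally free with fibers $\sH_t$.
\end{enumerate}

\begin{lem}\label{estimate}
Suppose the family is K\"ahler, $m=1$, and $\Theta\ge0$ on $T^{1,0}_X\tensor E$. For every smooth section $w$ of $F$ there is a constant $C$, depending on $w$ and locally uniform in $t$, such that
\[
\big|\di_t(\Box w,w)\big|\le C\,\|\Box w\| .
\]
\end{lem}

\begin{proof}
Put $W=\grad w$ and $\xi=\xi_1$. For the pair $(W,W)$ the right side of \eqref{key} vanishes, so by Lemma \ref{symmetry}
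\begin{equation}\label{bochner}
\int_{X_t}\Theta(W,W)+\int_{X_t}|\dbar W|^2=\|\Box w\|^2 .
\end{equation}
For the pair $(V,W)$ with $V=w\xi$, identities \eqref{key} and \eqref{green} give
\[
\di_t(\Box w,w)=(\dv V,\Box w)+\int_{X_t}\Theta(V,W)+\int_{X_t}\la w\,\dbar_\beta\xi^\alpha,\dbar_\alpha W^\beta\ra+\int_{X_t}\la\dbar_\beta w,\bar\xi W^\beta\ra ,
\]
where $\bar\xi=\overline{\xi^a}\,\dbar_a$. The first three terms are $O(\|\Box w\|)$ by \eqref{bochner} and the Cauchy--Schwarz inequality, which applies to $\Theta$ because $\Theta\ge0$.

For the last term, note that $[\bar\xi,\dbar_\gamma]=-(\dbar_\gamma\overline{\xi^\alpha})\dbar_\alpha$ is a vertical $(0,1)$-field. Differentiating the equation defining $W$ therefore gives $\bar\xi W=\grad(\bar\xi w)+O(|W|)$ pointwise. By \eqref{green} the last term is $(\Box w,\bar\xi w)+O(\|W\|^2)$. Since $\|W\|^2=(\Box w,w)$, this too is $O(\|\Box w\|)$.
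\end{proof}

\begin{prop}\label{loc-triv}
If the family is K\"ahler and $h$ is $\min(n+1,r)$-non-negative, then $\sH$ is a holomorphic vector bundle.
\end{prop}

\begin{proof}
Take $w_1,\dots,w_d$ as in (F2), and consider the smooth function
\[
\varphi(t):=\sum_{i=1}^d(\Box w_i,w_i)={\rm trace}\,(\Box_t|_{A_t}).
\]
We have $\varphi(0)=0$. Also $\|\Box w_i\|\le\varphi$, because the norm of a non-negative operator is at most its trace.

Restrict the family to a complex line through $0$. The total space then has dimension $n+1$, so every tensor has rank at most $\min(n+1,r)$, and Lemma \ref{estimate} applies. It gives
\[
|\di_t\varphi|\le C\varphi
\]
locally on the line. By Gronwall's inequality $\varphi$ vanishes on the line, and hence on all of $B$. Thus $\sH_t=A_t$ has dimension $d$ for every $t$, and (F3) applies.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
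Since $q\ge\min(n+1,r)$, Proposition \ref{loc-triv} shows that $\sH$ is a holomorphic vector bundle. Every element of $\sH_0$ therefore has a holomorphic, hence admissible, extension. By Paragraph \ref{definition}, $\Theta^{\sH}$ is the Chern curvature, and Proposition \ref{positivity} gives its sign.
\end{proof}

\section{The Proof of Theorem \ref{sharp}}

\subsection{A compact example}
Let $X=\bbP_1\times\bbP_1$, and let $\cO(i,j)$ have degree $i$ on the fibers of $p$ and degree $j$ on the base. The six sections in a basis of $H^0(X,\cO(1,2))$ have no common zero, so they define a vector bundle $E$ by
\[
0\to\cO(0,-1)\to\cO(1,1)^{\oplus6}\to E\to0 .
\]
A quotient of a Griffiths positive bundle is Griffiths positive, so $E$ is. Tensoring with $K_{X/B}=\cO(-2,0)$ gives
\[
0\to\cO(-2,-1)\to\cO(-1,1)^{\oplus6}\to K_{X/B}\tensor E\to0 .
\]
The middle term has no cohomology on any fiber. Hence each $\sH_t\cong H^1(\bbP_1,\cO(-2))$ is one-dimensional, and
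\[
\sH\cong R^1p_*\cO(-2,-1)\cong\cO_{\bbP_1}(-1).
\]
This line bundle has no metric of non-negative curvature. Part a is proved.

\subsection{Examples in all dimensions}
Since $2\le q'+1\le n+\min(k,m)$, we can write
\[
q'+1=\mu+\nu,\qquad 1\le\mu\le\min(k,m),\quad 1\le\nu\le n .
\]
Since $q'+1\le r$, we can fix an orthonormal basis of $\bbC^r$ containing $\mu+\nu$ distinct vectors $e_1,\dots,e_\mu,e'_1,\dots,e'_\nu$. In this paragraph all sums are written out.

\subsubsection*{\sf The family}
Let $T=\bbC^n/\sqrt\pi\,(\bbZ+\ii\,\bbZ)^n$, with $K_T$ trivialized by $dz$. Let $(L,h_L)\to T$ be the principal polarization, with curvature $[D_\alpha,\dbar_\beta]=\delta_{\alpha\beta}$. The space $H^0(T,L)$ is spanned by one section $\vartheta$ of norm $1$. The curvature relation and integration by parts give
\begin{equation}\label{theta}
\dbar_\beta D_\alpha\vartheta=-\delta_{\alpha\beta}\,\vartheta,\qquad (D_\alpha\vartheta,D_\beta\vartheta)=\delta_{\alpha\beta},\qquad (D_\alpha\vartheta,\vartheta)=0 .
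\end{equation}

Let $N_{j\beta}$ be the endomorphism of $\bbC^r$ that sends $e_j$ to $e'_\beta$ and kills the other basis vectors. On $X=T\times B$, with $B$ a ball about $0$ in $\bbC^m$, let $E=L\tensor\bbC^r$ carry the structure and metric
\[
\dbar_E=\dbar+A,\qquad A=\sum_{j\le\mu,\ \beta\le\nu}t^jN_{j\beta}\,d\bar z^\beta,\qquad h=e^{-c|t|^2}h_L\tensor h_{\rm std},
\]
where $c>0$ is to be chosen. We have $\dbar A=0$ and $A\wedge A=0$, so $E$ is holomorphic.

\subsubsection*{\sf The curvature of $E$}
The Chern connection is that of the product structure plus $A-A^*$. Since $A$ vanishes at $t=0$, along $X_0$ we get
\[
\Theta(V,V)=c\sum_{j\le m}|V^j|^2+\sum_{\beta\le n}|V^\beta|^2+2\re\la\sigma,\tau\ra .
\]
Here $\sigma$ is the sum over $j\le\mu$ of the $e_j$-components of $V^j$, and $\tau$ is the sum over $\beta\le\nu$ of the $e'_\beta$-components of $V^\beta$. For $c=\mu\nu$ the Cauchy--Schwarz inequality gives
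\[
\Theta(V,V)\ge\nu|\sigma|^2+\frac{|\tau|^2}{\nu}+2\re\la\sigma,\tau\ra=\frac{|\nu\sigma+\tau|^2}{\nu}\ge0 .
\]
Equality throughout forces
\[
V^j=\frac{\sigma}{\mu}\,e_j\quad(j\le\mu),\qquad V^\beta=-\sigma\,e'_\beta\quad(\beta\le\nu),
\]
with all other components zero. Such a tensor is zero or has rank $\mu+\nu=q'+1$. So for $c=\mu\nu$ the metric $h$ is $q'$-positive along $X_0$. The unit tensors of rank at most $q'$ along $X_0$ form a compact set. Hence we may fix $c$ slightly less than $\mu\nu$, and then shrink $B$, so that $h$ is $q'$-positive on $X$.

\subsubsection*{\sf The curvature of $\sH$}
By \eqref{theta} the sections
\[
s_j=\vartheta\,e_j+t^j\sum_{\beta\le\nu}(D_\beta\vartheta)\,e'_\beta,\qquad j\le\mu,
\]
are $\dbar_E$-holomorphic. So are the sections $\vartheta\,e$, for $e$ any of the other $r-\mu$ basis vectors. These $r$ sections are independent on each fiber. As $E|_{X_t}$ is an extension of $L^{\oplus\mu}$ by $L^{\oplus(r-\mu)}$, we have $\dim\sH_t\le r$. So they form a holomorphic frame of $\sH$.

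By \eqref{theta} again, the $s_j$ are orthogonal to the other members of the frame, and
\[
(s_j,s_l)=e^{-c|t|^2}\big(\delta_{jl}+\nu\,t^j\bar t^{\,l}\big).
\]
The first derivatives of these functions vanish at $0$, so the $s_j$ have zero covariant derivative there. By the usual formula \eqref{chern} for the Chern curvature, the tensor $s=\sum_{j\le\mu}\di_j\tensor s_j$, which has rank $\mu\le k$, satisfies
\[
\Theta^{\sH}(s,s)=-\sum_{j,l\le\mu}\di_j\dbar_l(s_j,s_l)\Big|_{t=0}=\mu(c-\mu\nu)<0 .
\]
This proves part b.\qed

\end{document}
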